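\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ostar}{O^*}
\newcommand{\Enum}{\textnormal{\textsc{Enum}}}
\DeclareMathOperator{\core}{core}

\title{Enumerating Preferred Extensions with a Single Branching Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the preferred extensions of a digraph with $n$ vertices, $b$ of which lie on $2$-cycles, can be enumerated in $\ostar(3^{b/3}\cdot 1.2321^{n-b})$ time. This implies the main theorem of Gaspers and Li (MFCS 2019), whose bound is the minimum of the running times of three algorithms, and it lowers the base of the exponential for every proportion $0<b/n<1$.

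The proof uses one branching algorithm with three cases. It needs no monotone local search, no parameterized subroutine, no reduction to oriented graphs and no classification of regular digraphs.
\end{abstract}

\section{Introduction}

An \emph{argumentation framework} \cite{Dung} is a digraph $G=(V,E)$, in which $u$ is said to \emph{attack} $v$ when $(u,v)\in E$. A set $T\subseteq V$ is \emph{admissible} if it spans no arc and every attacker of a vertex of $T$ is itself attacked by a vertex of $T$. The inclusion-wise maximal admissible sets are the \emph{preferred extensions}. Graph theorists know them as the maximal semikernels of the reversed digraph \cite{NL}.

\smallskip\noindent
\textbf{Motivation.}
Deciding whether there is a nonempty admissible set is NP-complete \cite{DT}, so one cannot expect to list the preferred extensions in output-polynomial time. (For classes where this is possible, see \cite{ENRV}.) It is therefore natural to look for worst-case bounds in terms of $n=|V|$. Dunne et al.\ \cite{DDLW} used the Moon--Moser theorem \cite{MM} to show that there are $O(3^{n/3})$ preferred extensions. In the extremal example, a disjoint union of bidirected triangles, every attack is mutual.

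Gaspers and Li \cite{GL} studied how the bound depends on the \emph{resolution order} $r(G)$, the number of vertices on $2$-cycles. Put $r=r(G)/n$, and let $\varphi=1.23205\ldots$ be the positive solution of $\varphi^{-8}+\varphi^{-1}=1$. Their main theorem says that, for every $\varepsilon>0$, the preferred extensions can be enumerated in time $\ostar(\alpha^n)$, where
\begin{equation}\label{eq:GL}
\alpha=\min\left\{\varphi^{2r}\varphi^{1-r},\;
\Bigl(\bigl(1+2^{1/4}-2^{-1/2}\bigr)^{r}\bigl(2-2^{-1/2}\bigr)^{1-r}\Bigr)^{1+\varepsilon},\;
3^{1/3}\right\}
\end{equation}
and $\ostar$ suppresses polynomial factors. Each term has its own proof. The first comes from a reduction to oriented graphs, followed by a branching algorithm with six cases, several subcases and a classification theorem. The second comes from a parameterized algorithm inside a two-phase monotone local search. The third comes from listing maximal independent sets.

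\smallskip\noindent
\textbf{Our results.}
We prove one bound that is at most each of the three.

\begin{theorem}\label{thm:main}
A digraph $G$ on $n$ vertices has at most $3^{r(G)/3}\varphi^{\,n-r(G)}$ preferred extensions. A deterministic algorithm lists exactly these sets in time $\ostar\bigl(3^{r(G)/3}\varphi^{\,n-r(G)}\bigr)$.
\end{theorem}

Two observations make the proof short. First, give each vertex on a $2$-cycle the weight $\log_\varphi 3^{1/3}\approx1.755$, and every other vertex the weight $1$. A $2$-cycle makes a neighborhood smaller than the degrees suggest, but whenever the neighborhood is light enough to matter, the extra weight makes up for this (Lemma~\ref{lem:degree}). Degree arguments for oriented graphs then apply directly to all digraphs. Second, the delicate cases of in-degree $1$ and in-degree $2$ have a common solution: in the branch where a vertex is not attacked, one particular defender is forced into the extension (Section~\ref{sec:case3}). This replaces both the analysis of in-degree $1$ and the classification theorem in \cite{GL}.

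The other ingredients are known, and we prove all that we use. From \cite{GL} we take the acyclic base case, the postponement of sinks, the method for discarding non-maximal sets, and the two basic branchings of Section~\ref{sec:basic}. Our Cases~1 and~2 are weighted forms of Cases~1 and~3 of their algorithm for oriented graphs. Branching over the neighborhood of a pivot goes back to Bron and Kerbosch \cite{BK}, and a pivot of minimum degree is used in short proofs of the Moon--Moser theorem such as Wood's \cite{Wood}. Vertex weights are a standard tool of Measure \& Conquer \cite{FGK}.

\smallskip\noindent
\textbf{Interpretation of results.}
The base in Theorem~\ref{thm:main} is $3^{r/3}\varphi^{1-r}$. It is below $3^{1/3}$ for every $r<1$, whereas \eqref{eq:GL} is below $3^{1/3}$ only up to $r\approx0.8004$. At $r=0.8$ the base drops from about $1.442$ to about $1.398$. Also, our algorithm outputs only preferred extensions, while the local search of \cite{GL} may output other admissible sets as well.

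\smallskip\noindent
\textbf{Outline.}
Section~\ref{sec:alg} gives the algorithm and derives Theorem~\ref{thm:main} from a lemma on branchings. That lemma is proved in Section~\ref{sec:rules}. Section~\ref{sec:bounds} deduces the bound \eqref{eq:GL}.

\smallskip\noindent
\textbf{Notation.}
Paths and cycles are directed. We write $d^-(v)$ and $d^+(v)$ for the in-degree and out-degree of $v$, $N(v)$ for the set of vertices joined to $v$ by an arc in either direction, and $N[v]=N(v)\cup\{v\}$. A \emph{sink} is a vertex of out-degree $0$. A set \emph{avoids} another if the two are disjoint. An \emph{admissible subset of $S$} is a subset of $S$ that is admissible in the input digraph $G$. Let $V_0$ be the set of vertices without a loop. The preferred extensions are the maximal admissible subsets of $V_0$.

\section{The Enumeration Algorithm}\label{sec:alg}

\subsection{Overview}

Define $h$ by $\varphi^h=3^{1/3}$. Then $h=1.7548\ldots$, so $7/4<h<2$. A vertex is \emph{heavy} if it lies on a $2$-cycle of $G$. Heavy vertices have weight $h$ and the others have weight $1$. Weights never change during the algorithm. Writing $w(X)$ for the total weight of $X$, we have
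\begin{equation}\label{eq:total}
\varphi^{w(V)}=3^{r(G)/3}\varphi^{\,n-r(G)}.
\end{equation}

Let $H$ be an induced subgraph of $G$. A \emph{branching} of $H$ is a list $R_1,\dots,R_k$ of nonempty subsets of $V(H)$ such that every admissible set of the digraph $H$ avoids at least one of them. The \emph{gain} $g(R)$ of a set $R\subseteq V(H)$ is $w(R)$ plus the weight of the sinks of $H-R$. The branching is \emph{good} if
\[
\varphi^{-g(R_1)}+\dots+\varphi^{-g(R_k)}\le1 .
\]

\begin{lemma}\label{lem:key}
Every nonempty induced subgraph $H$ of $G$ without loops and sinks has a good branching with at most four sets, and one can be found in polynomial time.
\end{lemma}

For $S\subseteq V_0$, let $U(S)$ be the set of vertices from which a cycle can be reached within $G[S]$. This includes the vertices on cycles. The digraph $G[U(S)]$ has no sink, and it is empty exactly when $G[S]$ is acyclic. Algorithm~\ref{alg:enum} branches on this digraph until it is empty. The function $\core$ is defined in Lemma~\ref{lem:core}.

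\begin{algorithm}[ht]
\caption{Enumeration of the maximal admissible subsets of $S\subseteq V_0$}\label{alg:enum}
\begin{algorithmic}
\Function{Enum}{$S$}
  \If{$G[S]$ is acyclic}
    \State \Return $\{\core(S)\}$
  \EndIf
  \State Let $R_1,\dots,R_k$ be the branching of $G[U(S)]$ given by Lemma~\ref{lem:key}.
  \State $L\gets\Enum(S\setminus R_1)\cup\dots\cup\Enum(S\setminus R_k)$
  \State $D\gets\{\core(T\setminus R_i): T\in L,\ 1\le i\le k,\ T\cap R_i\neq\emptyset\}$
  \State \Return $L\setminus D$
\EndFunction
\end{algorithmic}
\end{algorithm}

\subsection{Correctness}

\begin{lemma}\label{lem:core}
If $G[S]$ is acyclic, then $S$ has an admissible subset $\core(S)$ that contains all its admissible subsets. It can be computed in polynomial time.
\end{lemma}

\begin{proof}
Starting from $S$, repeatedly delete a vertex that has an attacker in $G$ which the current set does not attack. No vertex of an admissible subset of $S$ is ever deleted, and the final set $C$ attacks all its attackers. If $C$ spanned an arc, its tail would be attacked from within $C$, as would that attacker, and so on. This would give a cycle in $G[S]$. Hence $C$ is admissible.
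\end{proof}

\begin{lemma}\label{lem:correct}
$\Enum(S)$ returns exactly the maximal admissible subsets of $S$.
\end{lemma}

\begin{proof}
We use induction on $|S|$. The acyclic case is Lemma~\ref{lem:core}. Otherwise, put $U=U(S)$. All members of $L$ are admissible, so they span no arc and $D$ is well defined.

Let $T$ be a maximal admissible subset of $S$. A vertex of $S$ that attacks a vertex of $U$ belongs to $U$, so $T\cap U$ is admissible in $G[U]$. Thus $T$ avoids some $R_i$, and $T\in L$ by induction. Every member of $D$ is properly contained in a member of $L$, so $T\notin D$.

Conversely, suppose that $T'\in\Enum(S\setminus R_i)$ is properly contained in a maximal admissible subset $T$ of $S$. We have just seen that $T\in L$. Since $T'$ is a maximal admissible subset of $S\setminus R_i$, the set $T$ meets $R_i$. For the same reason, the inclusion $T'\subseteq\core(T\setminus R_i)$ is an equality. Hence $T'\in D$.
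\end{proof}

\subsection{Running Time Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:correct}, $\Enum(V_0)$ returns the preferred extensions. Consider a call $\Enum(S)$ that branches, and let $H=G[U(S)]$. The set $U(S\setminus R_i)$ induces a sinkless subgraph of $H-R_i$, so it contains no vertex of $R_i$ and no sink of $H-R_i$. Therefore
\[
w(U(S\setminus R_i))\le w(U(S))-g(R_i).
\]
As the branchings are good, induction shows that the search tree of $\Enum(S)$ has at most $\varphi^{w(U(S))}$ leaves.

Each call returns at most one set per leaf below it. If $L$ and $D$ are stored in tries, the call spends polynomial time per leaf below it, apart from its recursive calls. The depth is at most $n$, since the sets $R_i$ are nonempty. So $\Enum(V_0)$ returns at most $\varphi^{w(V)}$ sets in time $\ostar(\varphi^{w(V)})$, and \eqref{eq:total} finishes the proof.
\end{proof}

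\section{Branching Rules}\label{sec:rules}

We now prove Lemma~\ref{lem:key}. In this section, degrees, neighborhoods, attackers and admissibility all refer to $H$. Let $\delta$ be the minimum in-degree of $H$, and put $m(v)=w(N[v])$.

A branching \emph{achieves} a vector $(g_1,\dots,g_k)$ if its gains, in some order, are at least $g_1,\dots,g_k$. We apply the first case in the table whose requirement holds.

\begin{center}
\begin{tabular}{lll}
\toprule
Case & Requirement & Vector achieved\\
\midrule
1 & Some vertex $v$ has $m(v)\ge8$. & $(8,1)$\\
2 & Some out-degree is less than $\delta$. & $(6,2)$ or $(6,5,5)$\\
3 & All out-degrees are at least $\delta$. & $\delta=0$: \ $(1)$\\
  & & $\delta=1$: \ $(4,3)$, $(3)$ or $(2h,2h)$\\
  & & $\delta=2$: \ $(6,5,5)$, $(5,5)$ or $(3h,3h,3h)$\\
  & & $\delta=3$: \ $(7,7,7,7)$\\
\bottomrule
\end{tabular}
\end{center}

\noindent
A branching that achieves any of these vectors is good. This follows from $\varphi^{-8}+\varphi^{-1}=1$, $\varphi^{-2h}=3^{-2/3}<1/2$, $\varphi^{-3h}=1/3$ and
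\[
\varphi^{-2}<0.659,\quad \varphi^{-3}<0.535,\quad \varphi^{-4}<0.435,\quad
\varphi^{-5}<0.353,\quad \varphi^{-6}<0.287,\quad \varphi^{-7}<0.233 .
\]

\subsection{Two basic branchings}\label{sec:basic}

Since $H$ has no loops or sinks, $N(v)$ is nonempty and does not contain $v$. For every admissible set $T$ and every vertex $v$,
\begin{equation}\label{eq:obs}
\text{if $T$ contains $v$, or contains no attacker of $v$, then $T$ avoids $N(v)$.}
\end{equation}
In the first case this holds because $T$ spans no arc. In the second, $T$ could not defend an out-neighbor of $v$ against $v$.

The \emph{split} at $v$ consists of the sets $N(v)$ and $\{v\}$. It is a branching by \eqref{eq:obs}. It achieves $(m(v),1)$, because $v$ is a sink of $H-N(v)$.

Let $u_1,\dots,u_d$ be the attackers of $v$, in any order. The \emph{pivot} at $v$ consists of the sets
\[
R_0=N(v)\qquad\text{and}\qquad R_i=N(u_i)\cup\{u_1,\dots,u_{i-1}\}\quad(1\le i\le d).
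\]
This is also a branching by \eqref{eq:obs}: an admissible set avoids $R_i$ if $u_i$ is the first attacker of $v$ that it contains, and it avoids $R_0$ if it contains none. Since $u_i$ is a sink of $H-R_i$,
\begin{equation}\label{eq:pivot}
g(R_0)\ge m(v)\qquad\text{and}\qquad
g(R_i)\ge w\bigl(N[u_i]\cup\{u_1,\dots,u_{i-1}\}\bigr)\ge m(u_i).
\end{equation}

\subsection{Case 1: a closed neighborhood of weight at least 8}

If $m(v)\ge8$, the split at $v$ achieves $(8,1)$. From now on we assume that $m(v)<8$ for all $v$, so the next lemma applies to every vertex.

\begin{lemma}\label{lem:degree}
If $m(v)<8$, then $m(v)\ge d^-(v)+d^+(v)+1$. In particular, $d^-(v)+d^+(v)\le6$.
\end{lemma}

\begin{proof}
Let $s$ be the number of $2$-cycles of $H$ through $v$. Then $d^-(v)+d^+(v)+1=|N[v]|+s$, which settles the case $s=0$. If $s\ge1$, then $N[v]$ contains at least $s+1$ heavy vertices. As $5h>8$, we have $s\le3$, and so
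$m(v)\ge|N[v]|+\frac34(s+1)\ge|N[v]|+s$.
\end{proof}

\subsection{Case 2: some out-degree is less than \texorpdfstring{$\delta$}{delta}}

Here $\delta\ge2$, because $H$ has no sink. Some vertex has smaller out-degree than in-degree, and the two degree sums are equal. Hence some vertex $v$ has $d^+(v)>d^-(v)\ge2$. By Lemma~\ref{lem:degree}, $d^-(v)=2$ and $m(v)\ge6$.

If an attacker of $v$ has out-degree $1$, it is a sink of $H-v$, and the split at $v$ achieves $(6,2)$. Otherwise, both attackers $u$ have $m(u)\ge5$ by Lemma~\ref{lem:degree}, and the pivot at $v$ achieves $(6,5,5)$.

\subsection{Case 3: all out-degrees are at least \texorpdfstring{$\delta$}{delta}}\label{sec:case3}

By Lemma~\ref{lem:degree}, $\delta\le3$ and $m(u)\ge2\delta+1$ for every vertex $u$. Take the pivot $R_0,\dots,R_\delta$ at a vertex $v$ of in-degree $\delta$. All its gains are at least $2\delta+1$. It achieves $(1)$ if $\delta=0$ and $(7,7,7,7)$ if $\delta=3$, so let $\delta\in\{1,2\}$. If some gain is at least $2\delta+2$, the pivot achieves $(4,3)$ or $(6,5,5)$.

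Assume then that all gains are less than $2\delta+2$. By \eqref{eq:pivot} and Lemma~\ref{lem:degree}, every attacker of $v$ has in-degree exactly $\delta$. If $\delta=2$, the two attackers are adjacent, since otherwise \eqref{eq:pivot} would give $g(R_2)\ge m(u_2)+1\ge6$. So for either value of $\delta$, some attacker $z=u_j$ of $v$ is attacked by all the other $\delta-1$ attackers of $v$. Let $t$ be the one remaining attacker of $z$.

The set $R_0$ is needed only for admissible sets $T$ that meet all of $R_1,\dots,R_\delta$. We claim that
\begin{equation}\label{eq:forced}
\text{every such $T$ avoids $N(v)$ and contains $t$.}
\end{equation}
Indeed, $T$ contains no attacker of $v$, as it would otherwise avoid one of $R_1,\dots,R_\delta$. By \eqref{eq:obs} it avoids $N(v)$. Since $T$ meets $R_j\subseteq N(z)\cup N(v)$, it meets $N(z)$. By \eqref{eq:obs} again, it contains an attacker of $z$. All attackers of $z$ other than $t$ attack $v$, so $t\in T$. This proves \eqref{eq:forced}.

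It remains to look at the position of $t$.
\begin{itemize}
\item If $t\in N(v)$, then no such $T$ exists, and we drop $R_0$. The resulting branching achieves $(3)$ or $(5,5)$.

\item If $t\notin N[v]$, we replace $R_0$ by $N(v)\cup N(t)$, which every such $T$ avoids. Deleting this set leaves both $v$ and $t$ as sinks, so its gain is at least $m(v)+1\ge2\delta+2$. The resulting branching achieves $(4,3)$ or $(6,5,5)$.

\item If $t=v$, then $v$ and $z$ are heavy, and both lie in $N[u]$ for each $u\in\{v,u_1,\dots,u_\delta\}$. For $\delta=1$, the pivot therefore achieves $(2h,2h)$. For $\delta=2$, each such $u$ either has $|N[u]|\ge4$ or forms a $2$-cycle with each of its two neighbors. Thus $m(u)\ge\min\{2h+2,3h\}=3h$, and the pivot achieves $(3h,3h,3h)$.
\end{itemize}

In every case the branching has at most four sets. To find it, we only inspect degrees and neighborhoods and compare weights with integers up to $8$. These comparisons can be read from a fixed finite table, so the time is polynomial. This proves Lemma~\ref{lem:key}.\qed

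\section{Bounds on the Number of Preferred Extensions}\label{sec:bounds}

\subsection{Upper Bound}

Setting $\varepsilon=0$ only decreases \eqref{eq:GL}. Its three terms then have the form $x^ry^{1-r}$, where $(x,y)$ is, in turn,
\[
(\varphi^2,\varphi),\qquad \bigl(1+2^{1/4}-2^{-1/2},\,2-2^{-1/2}\bigr),\qquad \bigl(3^{1/3},3^{1/3}\bigr).
\]
Numerically, these pairs are about $(1.518,1.232)$, $(1.482,1.293)$ and $(1.442,1.442)$. Each has $x\ge3^{1/3}$ and $y\ge\varphi$, with at least one inequality strict. Hence $3^{r/3}\varphi^{1-r}\le\alpha$ for all $r\in[0,1]$, strictly so for $0<r<1$. Theorem~\ref{thm:main} thus gives the main theorem of \cite{GL} for every $r$ and every $\varepsilon>0$, together with the corresponding bounds on the number of preferred extensions.

\subsection{Lower Bound}

A disjoint union of bidirected triangles has $r(G)=n$ and exactly $3^{n/3}$ preferred extensions, so the factor $3^{1/3}$ per heavy vertex is optimal. More generally, Gaspers and Li \cite{GL} construct digraphs with $\Omega\bigl(3^{r(G)/3}\,3^{(n-r(G))/6}\bigr)$ preferred extensions.

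\section{Conclusion}

The upper and lower bounds now charge the same factor to each vertex on a $2$-cycle. They differ only in the factor charged to the other vertices, which is $\varphi\approx1.2321$ in one and $3^{1/6}\approx1.2009$ in the other. This gap is already present for oriented graphs, and we leave it open.

\end{document}
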